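\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}

\title[Convexity of directional entropy]{The Convexity Theorem for directional entropies of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a cellular automaton of any dimension and any invariant measure, Milnor's directional entropy of hyperplanes is shown to be a seminorm; in particular it depends continuously on the direction. Measure entropy is proved to be subadditive on commuting one-dimensional automata, and the directional entropy functions of invertible one-dimensional automata are determined.
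\end{abstract}

\maketitle

\section{Introduction}

The basic question about directional entropy is how it varies with the direction. A cellular automaton in $D$ space dimensions, together with a measure invariant under the automaton and the shifts, defines a stationary process on the space-time lattice $\Z^{D+1}$. Milnor \cite{M1,M2} introduced the information per unit area carried by a hyperplane $\nu^\perp$ of space-time. Multiplying it by $|\nu|$ gives a number $h(\nu)$ which, for a primitive integer vector $\nu$, is the Kolmogorov--Sinai entropy of the subaction of $\Z^{D+1}\cap\nu^\perp$. Milnor asked whether directional entropy is continuous. A much stronger property would be the inequality
\begin{equation}\label{main}
h(\nu+\nu')\leq h(\nu)+h(\nu')\qquad(\nu,\nu'\in\R^{D+1}).
\end{equation}

For topological entropy even continuity fails, as Smillie showed \cite{Sm}. For measure entropy and $D=1$, continuity was established by Park \cite{P1,P2}, following work of Sinai \cite{Si}. In higher dimension, Milnor \cite{M2} and Boyle and Lind \cite{BL} showed that $h$ is locally linear at expansive hyperplanes, which says nothing about the remaining ones. To our knowledge, continuity on the set of all hyperplanes has been open for $D\geq2$, and \eqref{main} has not been proved even for $D=1$.

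Our aim is to prove \eqref{main}, and hence continuity, for every $D$, every automaton and every invariant measure. More precisely, we find a compact convex set $K\subset\R^{D+1}$ such that $h(\nu)$ is the width of $K$ in the direction $\nu$, and such that the entropy of a large convex region is asymptotically its mixed volume with $K$ (Theorem \ref{CT}). For a linear automaton over $\mathbb F_p$ with its Haar measure, $K$ is a multiple of the Newton polytope of the rule.

The use of a limit-free formula is suggested by the proof by Salce and Virili \cite{SV} of the Addition Theorem for non-discrete length functions $L$. They invert the endomorphism $\phi$ by a localization, and then replace the limit defining entropy by the single length $L(N/\phi^{-1}N)$, where $N$ is a backward trajectory \cite[Lemma 5.1]{SV}. Discreteness plays no part in this, and our first two steps are analogues for Shannon entropy. First we invert the automaton by passing to the natural extension. Then we prove a limit-free formula $h(\nu)=g(\nu)+g(-\nu)$, valid in all directions, in which the role of $N$ is played by the past of a half-space (Proposition \ref{nolimit}). Next we show that $g$ also computes the entropy of polytopes, facet by facet (Proposition \ref{polytopes}). Finally, the fact that a larger polytope has larger entropy forces $g$ to be convex.

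There are two further results. The first is that $h_\mu(FG)\leq h_\mu(F)+h_\mu(G)$ for commuting one-dimensional automata preserving a shift-invariant measure $\mu$ (Theorem \ref{commuting}). This is a symbolic counterpart of Hu's theorem on commuting diffeomorphisms \cite{H}; for arbitrary commuting measure-preserving maps the inequality is known to fail. The second describes all the directional entropy functions of invertible one-dimensional automata (Theorem \ref{RT}). The case of several commuting automata in dimension $D\geq2$ is not settled here (see Remark \ref{open}).

\subsection*{Notation}
Throughout, $d\geq2$ and $\N=\{0,1,2,\dots\}$. The Euclidean norm is $|\cdot|$, the $\ell^1$-norm is $|\cdot|_1$, and $B_t$ is the closed ball of radius $t$ centred at $0$. For $A\subseteq\R^d$ we put $A^t=A+B_t$. The cardinality of a finite set $A$ is $\#A$. The support function of a compact convex set $K$ is $s_K(\nu)=\max_{z\in K}\nu\cdot z$. We refer to \cite{Sc} for the standard facts on convex bodies.

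\section{Information functions and natural extensions}

This section sets up the class of set functions to which our arguments apply, and explains how cellular automata give rise to them.

\subsection{Information functions.}
Adapting the terminology of \cite{M2}, we call \emph{information function} on $\Z^d$ a map $H$ from the finite subsets of $\Z^d$ to $\R_{\geq0}$, with $H(\emptyset)=0$, which is
\begin{enumerate}[\rm (1)]
\item \emph{invariant}: $H(A+z)=H(A)$ for all $z\in\Z^d$;
\item \emph{monotone}: $H(A)\leq H(B)$ if $A\subseteq B$;
\item \emph{submodular}: $H(A\cup B)+H(A\cap B)\leq H(A)+H(B)$.
\end{enumerate}
The main example is the Shannon entropy of the marginal on $A$ of a shift-invariant probability measure on $\Sigma^{\Z^d}$, where $\Sigma$ is a finite alphabet. Another is $H(A)=L(\sum_{z\in A}zN)$, where $L$ is a length function on $R$-modules and $N$ is an $R$-submodule of finite length of an $R[\Z^d]$-module.

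For finite sets put $H(A\mid B)=H(A\cup B)-H(B)$. By (2) and (3), this increases with $A$ and decreases with $B$. For arbitrary subsets of $\Z^d$ we may therefore define
$$H(A\mid B)=\sup_{A'}\,\inf_{B'}H(A'\mid B')\,,$$
where $A'$ and $B'$ range over the finite subsets of $A$ and $B$.

\begin{lemma}\label{basic}
Let $A,A',B\subseteq\Z^d$. Then:
\begin{enumerate}[\rm (1)]
\item $H(A\mid B)$ increases with $A$, decreases with $B$, and is unchanged when both sets are translated by the same vector;
\item if $A$ is finite and $B$ is the increasing union of sets $B_n$, then $H(A\mid B_n)$ tends to $H(A\mid B)$;
\item $H(A\cup A'\mid B)=H(A\mid B)+H(A'\mid A\cup B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from the definition. Part (3) is trivial for finite sets, and a monotone limit gives it for finite $A,A'$ and arbitrary $B$. In general, for finite $A_0\subseteq A$ and $A_0'\subseteq A'$ we have
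$$H(A_0\cup A_0'\mid B)=H(A_0\mid B)+H(A_0'\mid A_0\cup B)\,.$$
Take the limit first along the finite subsets $A_0$ of $A$, and then along the finite subsets $A'_0$ of $A'$.
\end{proof}

In particular,
\begin{equation}\label{triangle}
H(A'\mid B)\leq H(A\mid B)+H(A'\mid A)\,.
\end{equation}
We say that $B$ \emph{determines} $A$ if $H(A\mid B)=0$. By the lemma, this relation is transitive, and it holds as soon as $B$ determines each point of $A$. Moreover, $H(A'\mid B)$ does not change when points determined by $B$ are added to $A'$ or to $B$.

Fix a translation-invariant total order $\prec$ on $\Z^d$, and let $P=\{z\in\Z^d:z\prec0\}$ be the \emph{past}. For $C\subseteq\R^d$ and $R\geq0$ put
$$c(C)=H(\{0\}\mid P\cap C)\,,\qquad \eps(R)=c(B_R)\,,\qquad \kappa=\int_0^\infty\eps(R)\,dR\,.$$
We call $H$ \emph{summable} if $\kappa<\infty$ for some order, and we then work with such an order.

A vector $\nu$ is \emph{deterministic} if $0$ is determined by a finite subset of $\{z:\nu\cdot z<0\}$. In this case we can order $\Z^d$ by the values of $\nu\cdot z$, breaking ties lexicographically. Then $\eps(R)=0$ for large $R$, so $H$ is summable. If $\nu^\perp$ is an expansive hyperplane of a subshift, that is, if some neighbourhood $(\nu^\perp)^t$ of it separates the configurations, then by compactness both $\nu$ and $-\nu$ are deterministic for every invariant measure.

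\subsection{Natural extensions.}\label{natural}
A \emph{cellular automaton} is a continuous self-map $F$ of a subshift $X\subseteq\Sigma^{\Z^D}$ commuting with the shifts. It has \emph{radius} at most $r$ if $(F\xi)_0$ depends only on the restriction of $\xi$ to $[-r,r]^D$.

Let $F_1,\dots,F_m$ be commuting automata on $X$, and let $\mu$ be a probability measure on $X$ invariant under them and under the shifts. For $t\in\N^m$ write $F^t=F_1^{t_1}\cdots F_m^{t_m}$. The process $((F^t\xi)_x)$, indexed by $(x,t)\in\Z^D\times\N^m$, is stationary. By Kolmogorov's theorem it extends uniquely to a stationary process on $\Z^D\times\Z^m$. This is the natural extension; for linear automata it is dual to the central localization used in \cite{SV}. Its Shannon entropy is the \emph{information function of $(F_1,\dots,F_m,\mu)$}, on $\Z^d$ with $d=D+m$.

If $m=1$ and the radius is at most $r$, then $0$ is determined by $[-r,r]^D\times\{-1\}$. Hence the time vector $(0,1)$ is deterministic and, for the corresponding order,
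\begin{equation}\label{rho}
\eps(\rho)=0\quad\text{and}\quad\kappa\leq\rho\log\#\Sigma\,,\qquad\text{where }\rho=\sqrt{Dr^2+1}\,.
\end{equation}

\section{Directional entropies induced by information functions}

Let $H$ be an information function, and write $H(A)=H(A\cap\Z^d)$ for bounded $A\subset\R^d$. We recall Milnor's definitions (see \cite{M2} and \cite[Section 6]{BL}). For $\nu\neq0$, let $Q$ be a $(d-1)$-dimensional unit cube in $\nu^\perp$ centred at $0$. The directional entropies of the hyperplane $\nu^\perp$ and of a vector $v$ are
\begin{equation}\label{def}
h(\nu)=|\nu|\,\sup_{t>0}\,\limsup_{n\to\infty}\frac{H((nQ)^t)}{n^{d-1}}\,,\qquad
h_1(v)=\sup_{t>0}\,\limsup_{n\to\infty}\frac{H(([0,n]v)^t)}{n}\,.
\end{equation}
We put $h(0)=0$. Both functions are even and positively homogeneous. For $d=2$ they differ by a rotation through a right angle.

To treat rational and irrational directions together, we average over the position of the lattice. For a compact convex set $A$ let
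$$\bar H(A)=\int_{[0,1)^d}H(A+u)\,du\,.$$

\begin{lemma}\label{average}
The function $\bar H$ is monotone and invariant under all translations of $\R^d$. Moreover, for every compact convex set $A$:
\begin{enumerate}[\rm (1)]
\item $\bar H(A)\leq H(A^{\sqrt d})$ and $H(A)\leq\bar H(A^{\sqrt d})$;
\item $\bar H(A)=\int_A c(A-x)\,dx$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integrand defining $\bar H$ is $\Z^d$-periodic in $u$, which gives the invariance. Monotonicity is clear, and (1) holds because $|u|\leq\sqrt d$. For (2), list the lattice points of $A+u$ in increasing order. Lemma \ref{basic} gives
$$H(A+u)=\sum_{z\in(A+u)\cap\Z^d}c(A+u-z)\,.$$
Now integrate over $u$ and substitute $x=z-u$.
\end{proof}

We will prove \eqref{main} for all summable information functions. The following example, built on the four-corner Cantor set, shows that the slightly weaker hypothesis $\eps(R)=O(1/R)$ is not enough.

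\begin{example}\label{corner}
Let $E_k$ be the set of the integers $\sum_{j<k}4^j\delta_j$ with $\delta_j\in\{0,1\}$, and let $C_k=E_k\times E_k$. For finite $A\subset\Z^2$ put
$$H(A)=\lim_{k\to\infty}4^{-k}\,\#(A+C_k)\,.$$
The sequence is non-increasing, and each term is an information function of $A$. So $H$ is an information function.

Write the points of $C_k$ in base $4$, with digits in $\{0,1\}^2$, and let $\delta^*$ be the $\prec$-largest digit. Suppose that one of the lowest $J$ digits of $p\in C_k$ differs from $\delta^*$. Replacing it by $\delta^*$ shows that $p\in(P\cap B_{4^J})+C_k$. Hence $\eps(4^J)\leq4^{-J}$, and so $\eps(R)\leq4/R$ for $R\geq1$.

For $k\geq j$, the integer points of $[0,4^j)+E_k$ number at most $2\cdot4^j\cdot2^{k-j}$. Thus $H([0,4^j)\times[0,w))\leq2^{j+1}w$ for all integers $w\geq 1$. It follows that $h_1(1,0)=0$, and symmetrically $h_1(0,1)=0$. On the other hand, every non-zero element of $E_k-E_k$ is a power of $4$ times an odd number, so $n$ and $2n$ cannot both lie in $E_k-E_k$ unless $n=0$. The translates of $C_k$ by the multiples of $(2,1)$ are therefore disjoint, and $h_1(2,1)\geq1$.
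\end{example}

\section{The directional entropy is given by a limit-free formula}

In this section and the next, $H$ is a summable information function. Put $g(0)=0$ and, for $\nu\neq0$,
\begin{equation}\label{g}
g(\nu)=\int_0^\infty c(\{z:\nu\cdot z\leq a\})\,da\,.
\end{equation}
A change of variable shows that $g$ is positively homogeneous. The half-space in \eqref{g} contains $B_{a/|\nu|}$, so
\begin{equation}\label{gbound}
0\leq g(\nu)\leq\kappa|\nu|\,.
\end{equation}

\begin{proposition}\label{nolimit}
For every $\nu\in\R^d$,
$$h(\nu)=g(\nu)+g(-\nu)\,.$$
If $\eps(\rho)=0$, then the first supremum in \eqref{def} is attained at $t=\rho+\sqrt d$, whatever the direction.
\end{proposition}
\begin{proof}
We may assume $|\nu|=1$. Let $A_{n,t}=nQ+[-t,t]\nu$. Substituting $x=ny+b\nu$ in Lemma \ref{average} (2), we get
$$\frac{\bar H(A_{n,t})}{n^{d-1}}=\int_Q\int_{-t}^t c\big(n(Q-y)+[-t-b,\,t-b]\nu\big)\,db\,dy\,.$$
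For $y$ in the relative interior of $Q$, the sets $n(Q-y)$ increase to $\nu^\perp$. By Lemma \ref{basic} (2) and bounded convergence, the left-hand side has a limit $f(t)$ as $n\to\infty$. Treating $b\geq0$ and $b\leq0$ separately, with $a=t-|b|$, we find
\begin{equation}\label{ft}
f(t)=\sum_{\pm}\int_0^t c\big(\{z:a-2t\leq\pm\nu\cdot z\leq a\}\big)\,da\,.
\end{equation}
The function $f$ is non-decreasing because $\bar H$ is monotone. The inclusions $A_{n,t}\subseteq(nQ)^t\subseteq A_{n+2t,t}$ and Lemma \ref{average} (1) give
$$f(t)\leq\limsup_{n\to\infty}\frac{H((nQ)^{t+\sqrt d})}{n^{d-1}}\leq f(t+2\sqrt d)\,.$$
Hence $h(\nu)=\lim_{t\to\infty}f(t)$.

For $a\leq t$ the slabs in \eqref{ft} contain $B_a$, so the integrands are at most $\eps(a)$. As $t\to\infty$ these slabs increase to the half-spaces $\{\pm\nu\cdot z\leq a\}$. Lemma \ref{basic} (2) and dominated convergence now give $h(\nu)=g(\nu)+g(-\nu)$.

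Finally, each slab lies in the corresponding half-space, and $c$ is decreasing. Therefore $f(t)\geq g(\nu)+g(-\nu)-2\int_t^\infty\eps(a)\,da$. If $\eps(\rho)=0$, this gives $f(\rho)=h(\nu)$, which proves the last claim.
\end{proof}

\begin{remark}
Consider a one-dimensional automaton, with $\Z^2$ ordered first by time and then from left to right. Let $N=\{(x,t):x\geq0,\ t\leq0\}$ be the backward trajectory of a half-line, and let $\phi$ be the translation by $(0,1)$. By Lemma \ref{basic} (3), formula \eqref{g} reads
$$g(-1,0)=H(N\mid\phi^{-1}N)\,,$$
the analogue of the length $L(N/\phi^{-1}N)$ of \cite{SV}. For one-dimensional automata and rational directions, the splitting of the entropy into a left and a right conditional entropy goes back to Sinai \cite{Si}. Related half-space entropies of algebraic actions are studied in \cite{EW}.
\end{remark}

The next example recovers the familiar role of the Newton polytope for linear rules (compare \cite{M2,EW}).

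\begin{example}\label{newton}
Let $0\neq f\in\mathbb F_p[\Z^d]$, and consider the Haar measure on the group of all $\xi\in\mathbb F_p^{\Z^d}$ such that $\sum_zf_z\xi_{w+z}=0$ for every $w$. Normalize $f$ so that the $\prec$-largest point of its support is $0$, and let $\Delta$ be its Newton polytope.

Here $H(A)/\log p$ is the dimension of the span of $A$ in $\mathbb F_p[\Z^d]/(f)$. So $c(C)=0$ if some multiple $qf$ has $\prec$-largest exponent $0$ and all other exponents in $C$, and $c(C)=\log p$ otherwise. For such a multiple, $0$ lies in the support of $q$, so the Newton polytope of $qf$ contains $\Delta$. Thus the integrand in \eqref{g} equals $\log p$ for $a<s_\Delta(\nu)$ and vanishes for $a\geq s_\Delta(\nu)$. We conclude that $g=(\log p)\,s_\Delta$.
\end{example}

\section{The Convexity Theorem for $h$}

We prove here that $g$ is always a support function, as it is in Example \ref{newton}. Subsection 5.1 expresses the entropy of polytopes in terms of $g$, and Subsection 5.2 derives convexity from that expression.

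\subsection{The entropy of a polytope}
Let $\Omega\subset\R^d$ be a convex polytope with non-empty interior, with facets $\Omega_i$ and outer unit normals $\nu_i$. Put
$$\Phi(\Omega)=\sum_i\vol_{d-1}(\Omega_i)\,g(\nu_i)\,.$$

\begin{proposition}\label{polytopes}
With this notation, $\displaystyle\lim_{n\to\infty}H(n\Omega)/n^{d-1}=\Phi(\Omega)$.
\end{proposition}
\begin{proof}
We first treat $\bar H$. Outside a null set, a point $x\in n\Omega$ has a unique nearest facet hyperplane, say the $i$-th, at distance $a$. The ball $x+B_a$ lies in $n\Omega$, so $x=ny-a\nu_i$ with $y\in\Omega_i$. Conversely, if $x=ny-a\nu_i$ with $y\in\Omega_i$ and $x+B_a\subseteq n\Omega$, then the $i$-th hyperplane is a nearest one.

Put $C_n(y,a)=n(\Omega-y)+a\nu_i$, which is the set $n\Omega-x$. Let $\chi_n(y,a)$ be $1$ if $B_a\subseteq C_n(y,a)$, and $0$ otherwise. Lemma \ref{average} (2) becomes
$$\frac{\bar H(n\Omega)}{n^{d-1}}=\sum_i\int_{\Omega_i}\int_0^\infty\chi_n(y,a)\,c(C_n(y,a))\,da\,dy\,.$$
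The integrand is at most $\eps(a)$. If $y$ is in the relative interior of $\Omega_i$, the sets $C_n(y,a)$ increase with $n$, and for large $n$ they agree with the half-space $\{\nu_i\cdot z\leq a\}$ on any prescribed ball. So $\chi_n(y,a)=1$ eventually, and by Lemma \ref{basic} (2) the integrand tends to $c(\{\nu_i\cdot z\leq a\})$. By dominated convergence, $\bar H(n\Omega)/n^{d-1}\to\Phi(\Omega)$.

To pass to $H$, choose $b$ such that $b\Omega$ contains a ball of radius $\sqrt d$. Then $(n\Omega)^{\sqrt d}$ lies in a translate of $(n+b)\Omega$, and $((n-b)\Omega)^{\sqrt d}$ lies in a translate of $n\Omega$. By Lemma \ref{average},
$$\bar H((n-b)\Omega)\leq H(n\Omega)\leq\bar H((n+b)\Omega)\,,$$
and the claim follows.
\end{proof}

\subsection{From monotonicity to convexity}
The next argument is a form of the classical pyramidal inequality for surface tensions (see \cite{MMR}; compare also \cite{Mc} on monotone valuations).

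\begin{lemma}\label{sublinear}
For all $\nu,\nu'\in\R^d$ we have $g(\nu+\nu')\leq g(\nu)+g(\nu')$.
\end{lemma}
\begin{proof}
If $\nu$ and $\nu'$ are linearly dependent, this holds because $g$ is non-negative and positively homogeneous. Otherwise they span a plane $V$. The vectors $-\nu$, $-\nu'$ and $\nu+\nu'$ add up to zero. So there is a triangle $\Delta\subset V$ whose sides have these vectors as outer normals and their norms as lengths. Complete the first two sides to a parallelogram $\Pi\supseteq\Delta$. Its sides have outer normals $\pm\nu$, $\pm\nu'$ and lengths $|\nu|$, $|\nu'|$.

Let $U$ be a cube of side $\ell$ in $V^\perp$. Since $\Delta+U\subseteq\Pi+U$, Proposition \ref{polytopes} and the monotonicity of $H$ give
$$0\leq\Phi(\Pi+U)-\Phi(\Delta+U)=\ell^{d-2}\big(g(\nu)+g(\nu')-g(\nu+\nu')\big)+O(\ell^{d-3})\,.$$
The error term comes from the facets with normal in $V^\perp$, and is absent if $d=2$. Divide by $\ell^{d-2}$ and let $\ell\to\infty$.
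\end{proof}

\begin{theorem}[Convexity Theorem]\label{CT}
Let $H$ be a summable information function on $\Z^d$. There is a compact convex set $K\subset\R^d$, unique up to translation, such that for every compact convex set $\Omega$ with non-empty interior
\begin{equation}\label{mixed}
\lim_{n\to\infty}\frac{H(n\Omega)}{n^{d-1}}=d\cdot V(K,\Omega,\dots,\Omega)\,,
\end{equation}
where $V$ denotes the mixed volume. Moreover,
$$h(\nu)=s_K(\nu)+s_K(-\nu)\qquad\text{for all }\nu\in\R^d\,.$$
In particular $h$ is a seminorm, and $|h(\nu)-h(\nu')|\leq2\kappa|\nu-\nu'|$.
\end{theorem}
\begin{proof}
By Lemma \ref{sublinear}, $g$ is a finite sublinear function, so $g=s_K$ for a compact convex set $K$. For a polytope $\Omega$, the sum defining $\Phi(\Omega)$ is the usual expression for $d\cdot V(K,\Omega,\dots,\Omega)$; see \cite[Section 5.1]{Sc}. So \eqref{mixed} holds for polytopes. It extends to all $\Omega$ by approximating from inside and outside, since $H$ is monotone and mixed volumes are continuous.

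Suppose that $K'$ also satisfies \eqref{mixed}. Then $s_K-s_{K'}$ has integral zero against every surface area measure on the unit sphere. By Minkowski's existence theorem \cite[Section 8.2]{Sc}, every positive measure with barycentre $0$ that is not concentrated on a great subsphere is a surface area measure. The differences of such measures are all the signed measures with barycentre $0$. Hence $s_K-s_{K'}$ is linear, and $K'$ is a translate of $K$.

The remaining claims follow from Proposition \ref{nolimit} and \eqref{gbound}.
\end{proof}

Together with \eqref{rho}, this answers Milnor's question for measure entropy in every dimension.

\begin{corollary}\label{milnor}
Let $F$ be a $D$-dimensional cellular automaton of radius at most $r$ over the alphabet $\Sigma$, and let $\mu$ be invariant under $F$ and the shifts. Then $h$ is a seminorm on $\R^{D+1}$, and it is Lipschitz with constant $2\sqrt{Dr^2+1}\,\log\#\Sigma$.

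More generally, $h$ is a seminorm for every invariant measure on a $\Z^d$-subshift having at least one expansive hyperplane.
\end{corollary}

The local linearity proved in \cite{M2,BL} appears here as a statement about the vertices of $K$.

\begin{corollary}\label{linear}
If $\nu_0$ is deterministic, then $s_K$ is linear near $\nu_0$. If both $\nu_0$ and $-\nu_0$ are deterministic, then $h$ is linear near $\nu_0$.
\end{corollary}
\begin{proof}
Let $S\subset\{\nu_0\cdot z<0\}$ be a finite set determining $0$, and use an order refining $\nu_0$. For $\nu$ near $\nu_0$ and all $a\geq0$, the set $S$ lies in $P\cap\{\nu\cdot z\leq a\}$, so $g(\nu)=0$. By the uniqueness in Theorem \ref{CT}, a change of order alters $s_K$ only by a linear function. The second claim follows from the first.
\end{proof}

\section{Entropy of many commuting automata}

Let $F_1,\dots,F_m$ be commuting automata on a one-dimensional subshift, and let $\mu$ be invariant under them and under the left shift $\sigma$. Let $H$ be their information function on $\Z^d$, where $d=m+1$, and put $e=(1,0,\dots,0)$. We set $\Gamma=\Z\times\N^m$ and $\mathcal C=\R\times\R_{\geq0}^m$. If all the $F_i$ are invertible, we set instead $\Gamma=\Z^d$ and $\mathcal C=\R^d$.

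Lines now have codimension $m$, so Theorem \ref{CT} does not apply to $h_1$ when $m>1$. Nevertheless, entropy can again be read from the two half-lines. For $z\in\Z^d$ and $w\in\N$ put
$$J_w(z)=\{z+je:|j|\leq w\}\,,\qquad R^\pm(z)=z\pm\N e\,,$$
and define
$$\|z\|=H(R^+(z)\mid R^+(0))+H(R^-(z)\mid R^-(0))\,.$$
Let $r\geq1$ bound the radii of the $F_i$ and, in the invertible case, of their inverses. Then
\begin{equation}\label{code}
z\in\Gamma\text{ and }q\geq r|z|_1\quad\Longrightarrow\quad J_q(0)\text{ determines }z\,.
\end{equation}

\begin{lemma}\label{norm}
The following statements hold:
\begin{enumerate}[\rm (1)]
\item $\|z\|<\infty$ and $\|z+z'\|\leq\|z\|+\|z'\|$, for all $z,z'\in\Gamma$;
\item $\limsup_{w\to\infty}H(J_w(z)\mid J_w(0))\leq\|z\|$, for all $z\in\Gamma$;
\item let $z_0=0,z_1,\dots,z_n$ have increments $z_j-z_{j-1}\in\Gamma$, and let $w\geq q$ be positive integers with $q\geq r|z_j-z_{j-1}|_1$ for all $j$. Then $H\big(\bigcup_{j=0}^nJ_w(z_j)\big)\geq\|z_n\|$.
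\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q=r|z|_1$, and let $E^\pm$ consist of the first $q$ points of $R^\pm(z)$. By \eqref{code}, $R^\pm(0)$ determines $R^\pm(z)\setminus E^\pm$. Hence
\begin{equation}\label{ends}
\|z\|=H(E^+\mid R^+(0))+H(E^-\mid R^-(0))<\infty\,.
\end{equation}
Subadditivity follows from \eqref{triangle} and invariance.

\smallskip\noindent
(2) For $w\geq q$, the segment $J_w(0)$ determines all of $J_w(z)$ except its first $q$ and its last $q$ points. Translating these two ends by $we$ and $-we$, we get
$$H(J_w(z)\mid J_w(0))\leq H(E^+\mid J_w(we))+H(E^-\mid J_w(-we))\,.$$
The segments $J_w(\pm we)$ increase to $R^\pm(0)$, so Lemma \ref{basic} (2) and \eqref{ends} give the claim.

\smallskip\noindent
(3) For $j\geq1$ put
$$A_j=\bigcup_{i<j}J_w(z_i)\,,\qquad N_j^\pm=\bigcup_{i<j}R^\pm(z_i\mp we)\,,$$
so that $A_j\subseteq N_j^\pm$. Let $E_j^\pm\subseteq J_w(z_j)$ consist of the first $q$ points of $R^\pm(z_j\mp we)$. By \eqref{code}, $N_j^\pm$ determines $R^\pm(z_j\mp we)\setminus E_j^\pm$. Since $w\geq q$, the sets $E_j^+$ and $E_j^-$ are disjoint, and so $N_j^-$ determines $E_j^+$. Therefore
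\begin{align*}
H(A_{j+1}\mid A_j)&\geq H(E_j^+\mid A_j)+H(E_j^-\mid A_j\cup E_j^+)\\
&\geq H(E_j^+\mid N_j^+)+H(E_j^-\mid N_j^-\cup E_j^+)\\
&=H(N_{j+1}^+\mid N_j^+)+H(N_{j+1}^-\mid N_j^-)\,.
\end{align*}
Summing over $j=1,\dots,n$ and using Lemma \ref{basic} (3), we obtain
$$H(A_{n+1})\geq H(N_{n+1}^+\mid N_1^+)+H(N_{n+1}^-\mid N_1^-)\geq\|z_n\|\,.\qedhere$$
\end{proof}

The formula below has the shape of M\"oller's formula for the scale of an automorphism \cite{Mo}, with the half-lines in the role of the inert subgroups of \cite{DGSV}. Integer parts of vectors are taken coordinatewise.

\begin{theorem}\label{commuting}
For every $v\in\mathcal C$,
$$h_1(v)=\lim_{n\to\infty}\frac{\|\lfloor nv\rfloor\|}{n}\,.$$
Consequently $h_1$ is subadditive on $\mathcal C$, and it is a seminorm on $\R^d$ if the automata are invertible. In particular, any two commuting one-dimensional automata $F,G$ preserving a shift-invariant measure $\mu$ satisfy
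$$h_\mu(FG)\leq h_\mu(F)+h_\mu(G)\,.$$
\end{theorem}
\begin{proof}
Put $z_j=\lfloor jv\rfloor$ and $T_w(n)=\bigcup_{j=0}^nJ_w(z_j)$. Note that $z_i-z_j\in\Gamma$ for $i\geq j$. We first check that
\begin{equation}\label{tube}
h_1(v)=\sup_{w\in\N}\,\limsup_{n\to\infty}\frac{H(T_w(n))}{n}\,.
\end{equation}
One inequality holds because $T_w(n)\subseteq([0,n]v)^{w+\sqrt d}$. For the other, fix $t$ and translate the lattice points of $([0,n]v)^t$ by $(0,p,\dots,p)$, where $p$ is an integer larger than $t+|v|+\sqrt d$. The resulting set lies in $\bigcup_{j\leq n}(z_j+S)$, for a finite set $S\subset\Gamma$ independent of $n$. By \eqref{code} it is determined by $T_w(n)$, for some $w$ independent of $n$. This proves \eqref{tube}.

By \eqref{tube} and Lemma \ref{norm} (3), $h_1(v)\geq\limsup_n\|z_n\|/n$.

For the opposite bound, fix $w$ and $\ell\geq1$, and let $b$ be the maximum of $\|u\|$ for $u\in\{0,1\}^d$. For all sufficiently large $w'$, independently of $n$, the set $T_w(n)$ is determined by $\bigcup_{j\leq n/\ell}J_{w'}(z_{j\ell})$. Each increment $z_{(j+1)\ell}-z_{j\ell}$ has the form $z_\ell+u$ with $u\in\{0,1\}^d$. Hence
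$$H(T_w(n))\leq H(J_{w'}(0))+\frac n\ell\,\max_{u}H\big(J_{w'}(z_\ell+u)\mid J_{w'}(0)\big)\,.$$
Divide by $n$, let $n\to\infty$, and then let $w'\to\infty$. Parts (1) and (2) of Lemma \ref{norm} give $h_1(v)\leq(\|z_\ell\|+b)/\ell$. Thus $h_1(v)\leq\liminf_\ell\|z_\ell\|/\ell$, and the formula is proved.

Since $\lfloor n(v+v')\rfloor-\lfloor nv\rfloor-\lfloor nv'\rfloor\in\{0,1\}^d$, subadditivity follows from Lemma \ref{norm} (1). Finally, for $v=(x,t)\in\Gamma$ the right-hand side of \eqref{tube} is the Kolmogorov--Sinai entropy $h_\mu(\sigma^xF^t)$, because the partitions by the windows $[-w,w]$ increase to the Borel $\sigma$-algebra. The last claim is the case $m=2$, $v=(0,1,0)$, $v'=(0,0,1)$.
\end{proof}

\begin{remark}\label{open}
Expansive lines form an open set \cite{BL}, so a $\Z^d$-subshift with an expansive line has a rational one. After a change of basis and a higher block recoding, such a subshift is the space-time of commuting invertible one-dimensional automata. Thus, if a $\Z^d$-subshift has an expansive $k$-plane, then the $k$-dimensional directional entropy of every invariant measure is continuous on the whole Grassmannian in two cases: $k=1$ (Theorem \ref{commuting}) and $k=d-1$ (Corollary \ref{milnor}). We do not know whether this is true for $1<k<d-1$.
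\end{remark}

\section{The Realization Theorem for $h_1$}

We conclude by showing that, for an invertible one-dimensional automaton, the constraints found in Section 5 are the only ones. Automata are still allowed to act on subshifts, and measures need not be ergodic.

\begin{theorem}[Realization Theorem]\label{RT}
For a function $f:\R^2\to\R$ the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $f=h_1$ for some invertible one-dimensional cellular automaton and some measure invariant under it and under the shift;
\item $f$ is a seminorm which is linear in a neighbourhood of $(1,0)$;
\item $f(x,t)=\int_\R|x-ut|\,d\lambda(u)$ for a finite positive measure $\lambda$ with compact support.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Both $(0,1)$ and $(0,-1)$ are deterministic, so Corollaries \ref{milnor} and \ref{linear} apply.

\smallskip\noindent
(2)$\Rightarrow$(3). Let $f(x,t)=\alpha x+\beta t$ near $(1,0)$. The convex function $\varphi(w)=f(w,1)$ equals $\alpha w+\beta$ for $w\gg0$, and $-(\alpha w+\beta)$ for $w\ll0$. So $\lambda=\varphi''/2$ is a positive measure with compact support and mass $\alpha$. The difference $\varphi(w)-\int|w-u|\,d\lambda(u)$ is affine, and it takes opposite constant values near $+\infty$ and $-\infty$. Hence it vanishes, and (3) follows by homogeneity and continuity.

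\smallskip\noindent
(3)$\Rightarrow$(1). The case $\lambda=0$ is trivial. Suppose first that $\lambda\neq0$ is supported in $[1,2]$. Put $\eta=\int u\,d\lambda(u)$, and choose a probability vector of entropy $\eta$ on a finite set of letters. Let $X$ be the subshift of the sequences of letters and blanks with no two consecutive blanks. Let $F$ fix the blanks and move each letter to the next non-blank site on its right. This is an invertible automaton on $X$.

To define $\mu$, choose $u$ with law $\eta^{-1}u\,d\lambda(u)$, and then $\theta$ uniformly in $[0,u)$. Put independent letters with the chosen distribution on the set
$$Y=\{\lfloor\theta+ju\rfloor:j\in\Z\}\,,$$
and blanks elsewhere. The measure $\mu$ is invariant under $\sigma$ and $F$, and the $j$-th letter is at the site $\lfloor\theta+(j+t)u\rfloor$ at time $t$.

For finite $A\subset\Z^2$, let $\mathcal N(A)$ be the number of indices $j$ such that the trajectory of the $j$-th letter meets $A$. Let $I$ be the smallest interval containing the spatial projection of $A$. The set $Y\cap I$ tells us which points of $A$ are blank and which lie on the same trajectory. So the entropy of the pattern on $A$, conditioned on $Y\cap I$, is $\eta\,\mathbb E\mathcal N(A)$. If $I$ has length $O(n)$ and contains $0$, then $Y\cap I$ depends only on the position of $(\theta,u)$ relative to $O(n^2)$ lines, and so it takes $O(n^4)$ values. For such sets,
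$$H(A)=\eta\,\mathbb E\mathcal N(A)+O(\log n)\,.$$

Now let $v=(x,t)$, and let $A$ be the set of lattice points of $([0,n]v)^s$, with $s\geq4$ fixed. Along the $j$-th trajectory, the linear form $(x',t')\mapsto x'-ut'$ differs from $\theta+ju$ by less than $1$. Along the segment $[0,n]v$, it sweeps an interval of length $n|x-ut|$. Hence $\mathcal N(A)=n|x-ut|/u+O(1)$, uniformly in $u$ and $\theta$. It follows that
$$h_1(x,t)=\eta\int\frac{|x-ut|}{u}\cdot\frac{u}{\eta}\,d\lambda(u)=\int|x-ut|\,d\lambda(u)\,.$$

For general $\lambda$, choose integers $i$ and $k\geq1$ such that $\lambda$ is the image under $u\mapsto i+ku$ of a measure $\lambda_0$ on $[1,2]$. Construct $F$ and $\mu$ from $\lambda_0$, and let $G=\sigma^{-i}F^k$. For $(x,t)\in\Z^2$,
$$h_\mu(\sigma^xG^t)=h_\mu(\sigma^{x-it}F^{kt})=\int|x-(i+ku)t|\,d\lambda_0(u)=f(x,t)\,.$$
The directional entropy of $G$ is homogeneous and continuous, so it equals $f$ on $\R^2$.
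\end{proof}

Taking for $\lambda$ the Lebesgue measure on an interval, we see that the set $K$ of Theorem \ref{CT} need not be a polytope.

\end{document}
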